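\documentclass[12pt]{iopart}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\eq}[1]{(\ref{#1})}
\newcommand{\tw}{t_{\rm w}}
\newcommand{\Tg}{T_{\rm g}}
\newcommand{\Em}{E_{\rm max}}
\newcommand{\Cs}{{\mathcal C}}
\newcommand{\Rs}{{\mathcal R}}
\newcommand{\G}{{\mathsf G}}
\newcommand{\ep}{\epsilon}
\newcommand{\BM}{Barrat--M\'ezard}

\begin{document}

\title{Exact fluctuation-dissipation relations throughout the glass phase of the \BM\ model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The trap model of Barrat and M\'ezard is a basic example of aging caused by entropic barriers. Its fluctuation-dissipation relation has been known in closed form only at zero temperature, or for observables that decorrelate infinitely slowly. I derive an exact relation between aging response and correlation at every temperature $0<T<\Tg$. It applies to a general class of transition rates, and to observables that keep any fraction $0\le\kappa<1$ of their correlation in a hop. Neither $T$ nor the rates appear in it. One consequence is a proof of the conjecture that the asymptotic susceptibility of the standard model equals $1/\Tg$ in the whole glass phase. For Glauber and Metropolis rates I also obtain the correlation function, and hence the response, explicitly for all $T$ and $\kappa$. Finally, I find the response of the standard model to all orders in the field, and show that the effective temperature $\max(T,\Tg/2)$ of slowly decorrelating observables keeps its meaning beyond linear response.
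\end{abstract}

\section{Introduction}

A trap model reduces the dynamics of a glass to the hopping of a point among states with random energies $E$. If the density of states has an exponential tail $\sim e^{E/\Tg}$, there is no equilibrium below the temperature $\Tg$ and the system ages forever. In Bouchaud's model~\cite{Bouchaud92} it slows down because it has to climb out of ever deeper traps. In the model of Barrat and M\'ezard~\cite{BarMez95} downhill moves are always available but become ever rarer, so that the barriers are entropic.

This paper is about the fluctuation-dissipation (FD) relation of the second model. Let the system be quenched at time zero, and let $C(t,\tw)$ be the autocorrelation function of an observable $m$. Write $\chi(t,\tw)$ for the linear response to a conjugate field acting from $\tw$ onwards, and $R=-\partial\chi/\partial\tw$ for the impulse response. The ratio
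\be
X(t,\tw)=\frac{TR(t,\tw)}{\partial C(t,\tw)/\partial\tw}
\label{Xdef}
\ee
equals one in equilibrium. Where it takes some other constant value, $T/X$ can be read as an effective temperature~\cite{CugKurPel97}. For Bouchaud's model $R$ is known in terms of $C$ at all temperatures~\cite{BouDea95}, and the resulting plots of $\chi$ against $C$ are well understood~\cite{FieSol02}.

Less is known for the \BM\ model. Ritort~\cite{Ritort03} treated it by letting the field multiply the rates. Sollich~\cite{Sollich03} used the physical coupling $E\to E-hm$ and found, for $T\to0$,
\be
\Tg R=-2\frac{\partial C}{\partial t},\qquad \Tg\chi=1-C^2 .
\label{zeroT}
\ee
He conjectured that the limit $\chi_\infty=1/\Tg$ for $C\to0$ persists at all $T<\Tg$. Bertin~\cite{Bertin03} obtained the short and long time asymptotics of $C$ at $T>0$, and discovered a change of behaviour at $\Tg/2$. Junier and Bertin~\cite{JunBer04} studied a realization of the model in which a hop reduces correlations only by a factor $\kappa$. For $\kappa$ close to one they observed an effective temperature $\max(T,\Tg/2)$.

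The most complete analysis that I know of is a second paper by Sollich~\cite{Sollich06}. It solves the model for general $\kappa$ at $T=0$. At $T>0$ it gives the exponents, the asymptotic behaviour and the limit $\kappa\to1$, while the full correlation and response functions are found by solving integral equations numerically. For $\kappa=0$ the value $\chi_\infty=1/\Tg$ is confirmed there to about $10^{-5}$, and its derivation is left open.

I show below that in the aging limit, for all $0<T<\Tg$ and $0\le\kappa<1$,
\be
\Tg R=(1+\kappa)\frac{\partial C}{\partial\tw}-(1-\kappa)\frac{\partial C}{\partial t}
+(t-\tw)\frac{\partial^2C}{\partial t\,\partial\tw}.
\label{main}
\ee
This holds for a class of rates that includes the Glauber and Metropolis choices, and it settles the conjecture on $\chi_\infty$. For these two choices I then calculate $C$ itself, which completes the solution for the linear response. I also give exact results for fields of arbitrary strength. No scaling ansatz is made: the existence of the aging limit is proved from the master equation.

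Section~\ref{sec:models} defines the models, and section~\ref{sec:corr} collects expressions for correlation and response at finite times. The main result~\eq{main} is derived in section~\ref{sec:FD}. Section~\ref{sec:explicit} contains the explicit solutions and section~\ref{sec:field} the results for finite fields. A summary follows in section~\ref{sec:conclusion}. The estimates that control the aging limit are proved in the appendix.

\section{Trap models}
\label{sec:models}

I use the mean-field setting of~\cite{Sollich06}, with infinitely many traps. Units are such that $\Tg=1$, and $\beta=1/T>1$. In a field $h$, hops from a trap $(E,m)$ to traps $(E',m')$ occur with rate density
\be
\rho(E')\,K(m'|m)\,w(E'-hm'-E+hm).
\label{rates}
\ee
The three factors are subject to the following assumptions.

\begin{enumerate}
\item The density of states $\rho$ is a bounded probability density. It vanishes above some $\Em$, and $\rho(E)e^{-E}\to1$ for $E\to-\infty$. Any other positive limit can be removed by shifting the zero of energy.

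\item The acceptance probability $0<w\le1$ is nonincreasing and obeys detailed balance, $w(v)=e^{-\beta v}w(-v)$. Its logarithm is Lipschitz continuous. Examples are the Glauber form $w(v)=1/(1+e^{\beta v})$ and the Metropolis form $w(v)=\min(1,e^{-\beta v})$.

\item The observable has a prior distribution $\nu(m)$ with zero mean and unit variance. The transition probability $K$ is such that $\nu(m)K(m'|m)$ is symmetric, and $\int dm'\,m'K(m'|m)=\kappa m$ with $0\le\kappa<1$.
\end{enumerate}

The quench is from infinite temperature, so the initial distribution is $\rho(E)\nu(m)$. The standard \BM\ model has $\rho(E)=e^E$ for $E<0$, Glauber rates, and $K(m'|m)=\nu(m')$, which gives $\kappa=0$. Throughout, $B$ denotes a positive constant that is independent of times and energies and may change from line to line.

The rates will mostly enter through
\be
c=\int dv\,e^vw(v),\qquad \phi(s)=\frac1c\int dv\,e^{(1-s)v}w(v),
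\label{phi}
\ee
where $1-\beta<{\rm Re}\,s<1$. On the real axis $\phi$ is strictly convex and diverges as $s\to1$. Detailed balance gives $\phi(s)=\phi(2-\beta-s)$, so the real solutions of $\phi(s)=1$ are $0$ and $2-\beta$. Two exponents can then be defined by
\be
\alpha=\max(0,2-\beta),\qquad \kappa\,\phi(a)=1\quad\mbox{with}\quad\alpha<a<1 .
\label{exponents}
\ee
For $\kappa=0$ the second definition is replaced by $a=1$.

\section{Correlation and response}
\label{sec:corr}

At zero field the energy is a Markov process by itself. Introduce the operator $W$ and the exit rate $\Gamma$ through
\be
\fl (Wf)(E)=\int dE'\rho(E')w(E'-E)f(E'),\qquad \Gamma(E)=\int dE'\rho(E')w(E'-E).
\ee
Assumptions (i) and (ii) give $e^E/B\le\Gamma(E)\le Be^E$ for $E\le\Em$. The energy distribution obeys
\be
\frac{\partial}{\partial t}P(E,t)=-\Gamma(E)P(E,t)+\rho(E)\int dE'\,w(E-E')P(E',t),
\label{master}
\ee
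and $m$ remains independent of $E$, with distribution $\nu$.

Each hop multiplies the expected value of $m$ by $\kappa$. A system that starts from $(E,m)$ therefore has $\av{m}=m\,u(E,t)$ a time $t$ later. Here $u$ is the average of $\kappa^N$, and $N$ is the number of hops made in this time. It solves the backward equation
\be
\frac{\partial u}{\partial t}=\kappa Wu-\Gamma u,\qquad u(E,0)=1 .
\label{backward}
\ee
In the following $u$ stands for $u(E,t-\tw)$, and $\av{\ldots}_{\tw}$ is an average over $P(E,\tw)$. From~\eq{master} and~\eq{backward},
\be
\fl C=\av{u}_{\tw},\qquad
\frac{\partial C}{\partial t}=\av{\kappa Wu-\Gamma u}_{\tw},\qquad
\frac{\partial C}{\partial\tw}=(1-\kappa)\av{Wu}_{\tw}.
\label{corr}
\ee

Now apply a field impulse at $\tw$. To first order it changes the last factor of~\eq{rates} by $-h(m'-m)w'(E'-E)$. This expansion is legitimate under the averages, because $w$ is Lipschitz and the distribution of $(E,m)$ is at most $e^t\rho(E)\nu(m)$ for every $h$. One extra hop changes the expected final value of the observable by $m'u(E')-mu(E)$. Averaging over $\nu(m)K(m'|m)$ turns the product $(m'-m)[m'u(E')-mu(E)]$ into $(1-\kappa)[u(E')+u(E)]$. Since $-w'(E'-E)$ is the $E$-derivative of $w(E'-E)$, the response is
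\be
R=(1-\kappa)\av{\frac{\partial}{\partial E}(Wu)+\Gamma'u}_{\tw}.
\label{resp}
\ee
The expressions for $C$ and $R$ are equivalent to those in~\cite{Sollich06}. The reason for writing $R$ as in~\eq{resp} is that, deep in the landscape, a shift of energy amounts to a rescaling of time. The $E$-derivative can then be traded for a time derivative.

\section{The fluctuation-dissipation relation}
\label{sec:FD}

Two facts are needed to take the aging limit. Both are proved in the appendix. The first is that, for any fixed $\sigma$ with $\alpha<\sigma<a$,
\be
\fl P(E,t)\le\rho(E)\min\{1+t,\;Bt^{1-\beta}e^{-\beta E}\},\qquad
u(E,t)\le B\,(te^E)^{-\sigma}.
\label{bounds}
\ee
The second is that, for $t\to\infty$ at fixed $y$,
\be
P(y-\ln t,t)\to\Phi(y),\qquad u(y-\ln t,t)\to U(y).
\label{limits}
\ee
Here $\Phi$ is a probability density and $U$ is continuous. One has $\exp(-ce^y)\le U(y)\le1$, with equality on the left for $\kappa=0$.

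Set $x=(t-\tw)/\tw$. Because $\phi(\sigma)$ is finite and $|w'|\le Bw$, the bound on $u$ shows that each of $\Gamma u$, $Wu$, $|\Gamma'u|$ and $|\partial(Wu)/\partial E|$ is at most $B(t-\tw)^{-\sigma}e^{(1-\sigma)E}$. For $\tw\ge1$ the density of $y=E+\ln\tw$ is at most $B\min\{e^y,e^{(1-\beta)y}\}$. This is integrable against $e^{(1-\sigma)y}$, since $\sigma>2-\beta$. Hence
\be
\tw\av{\Gamma u}_{\tw},\quad\tw\av{Wu}_{\tw},\quad\tw|R|\ \le\ Bx^{-\sigma}.
\label{dominate}
\ee
The same is true for $\tw<1$, because $E\le\Em$.

These estimates also allow us to take the limit $\tw\to\infty$, at fixed $x>0$, inside all averages by dominated convergence. With
\be
H(y)=\int dy'\,e^{y'}w(y'-y)U(y')
\label{Hdef}
\ee
one finds
\bea
C&\to&\Cs(x)=\int dy\,\Phi(y)\,U(y+\ln x),\label{Cdef}\\
\tw\av{Wu}_{\tw}&\to&A(x)=\frac1x\int dy\,\Phi(y)\,H(y+\ln x),\label{Adef}\\
\tw\av{\Gamma u}_{\tw}&\to&D(x)=c\int dy\,\Phi(y)\,e^y\,U(y+\ln x).\label{Ddef}
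\eea
The function $\Cs$ tends to $1$ for $x\to0$ and to $0$ for $x\to\infty$. The functions $A$ and $D$ are positive and continuous. Moreover $H'$ is continuous with $|H'(y)|\le Be^{(1-\sigma)y}$, so $A$ is continuously differentiable.

By~\eq{dominate} the rescaled time derivatives in~\eq{corr} converge boundedly on compact ranges of $x>0$. Their limits are therefore the derivatives of the limit of $C$, which gives
\be
\Cs'=\kappa A-D,\qquad -(1+x)\,\Cs'=(1-\kappa)A .
\label{AD}
\ee
In particular $\Cs'<0$, and $\Cs$ is twice continuously differentiable.

Consider next the two terms of~\eq{resp}, multiplied by $\tw$. The second converges to $D$, because $-\int dv\,e^vw'(v)=c$. The first converges to
\be
\frac1x\int dy\,\Phi(y)\,H'(y+\ln x)=(xA)' .
\ee
Thus $\tw R\to\Rs=(1-\kappa)[(xA)'+D]$. Eliminating $A$ and $D$ with~\eq{AD} removes all reference to the rates and to the temperature:
\be
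\Rs(x)=-x(1+x)\,\Cs''(x)-[2+(2+\kappa)x]\,\Cs'(x).
\label{FD}
\ee
This is equation~\eq{main} for the aging forms $C=\Cs(x)$ and $R=\Rs(x)/\tw$. It holds under assumptions (i)--(iii) for every $0<T<\Tg$. The FD ratio~\eq{Xdef} accordingly converges to
\be
X(x)=\frac{T}{\Tg}\left[2+\frac{\kappa x}{1+x}+\frac{x\,\Cs''(x)}{\Cs'(x)}\right].
\label{X}
\ee

For the step response, substitute $t'=t/(1+x')$ to get
\be
\chi(t,\tw)=\int_{\tw}^tdt'\,R(t,t')=\int_0^x\frac{dx'}{1+x'}\,t'R(t,t').
\ee
By~\eq{dominate} the last integrand is bounded by $B(x')^{-\sigma}/(1+x')$, which is integrable on $(0,\infty)$. So $t'R$ can be replaced by $\Rs(x')$, with an error that vanishes for $t\to\infty$ uniformly in $0\le\tw\le t$. Equations~\eq{dominate} and~\eq{AD} also give
\be
|\Cs'(x)|\le \frac{Bx^{-\sigma}}{1+x},
\label{Cprime}
\ee
so that $x\,\Cs'$ vanishes at both ends of the range. Integrating~\eq{FD} then yields
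\be
\Tg\,\chi(x)=1-\Cs(x)-x\,\Cs'(x)-\kappa\int_0^xdx'\,\frac{x'\,\Cs'(x')}{1+x'} .
\label{chi}
\ee
Whenever $t\to\infty$ with $\tw/t\to0$, the susceptibility therefore tends to
\be
\chi_\infty=\frac1{\Tg}\left[1+\kappa\int_0^\infty dx\,\frac{\Cs(x)}{(1+x)^2}\right].
\label{chiinf}
\ee
For $\kappa=0$ this gives $\chi_\infty=1/\Tg$ at all $0<T<\Tg$, as conjectured in~\cite{Sollich03,Sollich06}. For any $\kappa>0$ the value is strictly larger.

The known results at $T=0$ provide a check. There $\Cs=(1+x)^{\kappa-1}$~\cite{Sollich06}, and the square bracket in~\eq{X} becomes $2\kappa+2(1-\kappa)/(1+x)$. This is the slope of the FD plot found in~\cite{Sollich06}, and for $\kappa=0$ it reproduces~\eq{zeroT}. Note also that for $\kappa=0$ the first two terms of~\eq{main} are exactly the relation that Ritort~\cite{Ritort03} obtained from multiplicatively perturbed rates. What that approximation misses is the mixed derivative.

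For $\kappa=0$ one can also let the observable depend on trap depth, as in~\cite{FieSol02,Sollich03}. Suppose that $m$ is drawn afresh in each trap, with zero mean and variance $e^{nE}$, where $n>-1$. Then~\eq{corr} and~\eq{resp} hold with $u(E,t)=e^{nE}e^{-\Gamma(E)t}$. Both $Wu$ and $\Gamma u$ are at most $Bt^{-1-n}$, so the limits can again be taken under the averages, now with an extra factor $\tw^n$. The function $U$ in~\eq{Hdef} becomes $e^{ny}\exp(-ce^y)$, and the prefactor $1/x$ in~\eq{Adef} becomes $x^{-1-n}$. This replaces $(xA)'$ by $(1+n)A+xA'$. The only change in~\eq{main} is that the coefficient of $\partial C/\partial\tw$ is $1+n$.

\section{Glauber and Metropolis rates}
\label{sec:explicit}

The response has now been reduced to the correlation function. To find the latter, consider the moments of the probability density $-\Cs'$,
\be
M(s)=-\int_0^\infty dx\,x^s\,\Cs'(x),\qquad M(0)=1 .
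\ee
The bound~\eq{Cprime} holds for every $\sigma$ between $\alpha$ and $a$. Hence $M$ is analytic in the strip $\alpha-1<{\rm Re}\,s<a$, and bounded in its closed substrips. This strip has width greater than one.

Equations~\eq{Hdef}, \eq{Adef} and~\eq{Ddef} show that $A(x)=c^{-1}\int dv\,e^vw(v)D(xe^v)$. The Mellin transforms $\hat A(s)=\int_0^\infty dx\,x^{s-1}A(x)$ and $\hat D(s)$ exist for $\alpha<{\rm Re}\,s<a$ by~\eq{dominate}, and they are related by $\hat A=\phi\hat D$. The two equations~\eq{AD} transform into
\be
\fl M(s-1)=[1-\kappa\phi(s)]\hat D(s),\qquad M(s-1)+M(s)=(1-\kappa)\phi(s)\hat D(s).
\ee
It follows that
\be
M(s)=\frac{\phi(s)-1}{1-\kappa\phi(s)}\,M(s-1),\qquad \alpha<{\rm Re}\,s<a .
\label{recursion}
\ee
Neither $\Phi$ nor $U$ has to be calculated. A related recursion for the moments of the energy distribution appears in~\cite{Sollich06}. I solve~\eq{recursion} by the verification method that Kuznetsov and Pardo~\cite{KuzPar13} used for exponential functionals of L\'evy processes: one constructs a solution, and then excludes periodic factors by a growth estimate.

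For Metropolis rates, \eq{phi} and~\eq{exponents} give
\be
\fl \frac1{\phi(s)}=\frac{(1-s)(s+\beta-1)}{\beta-1},\qquad
a=1-\frac\beta2+\sqrt{\frac{\beta^2}4-\kappa(\beta-1)},
\ee
and for Glauber rates
\be
\fl \frac1{\phi(s)}=\frac{\sin\pi T(1-s)}{\sin\pi T},\qquad
a=1-\frac{\arcsin(\kappa\sin\pi T)}{\pi T}.
\ee
The two cases can be treated together. Write $[z]=z$ for Metropolis rates and $[z]=2\sin(\pi Tz/2)$ for Glauber rates. In either case $1/\phi(r)-1/\phi(s)$ is a constant multiple of $[s-r][s+r+\beta-2]$. Since $1=1/\phi(0)$ and $\kappa=1/\phi(a)$, the recursion reads
\be
M(s)=\frac{[s]\,[s+\beta-2]}{[a-s]\,[s+a+\beta-2]}\,M(s-1).
\label{factorized}
\ee

We thus need a function with $\G(z+1)=[z]\,\G(z)$. For Metropolis rates let $\G$ be Euler's gamma function. For Glauber rates let it be the reciprocal of the double sine function with periods $1$ and $2\beta$, which for $0<{\rm Re}\,z<1+2\beta$ is defined by
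\be
\fl \ln\G(z)=\int_0^\infty\frac{dk}{2k}\left\{\frac{\sinh(1+2\beta-2z)k}{\sinh k\,\sinh2\beta k}
-\frac{1+2\beta-2z}{2\beta k}\right\}.
\label{doublesine}
\ee
I use the following standard properties of this function~\cite{Ruijsenaars97,KurKoy03}. It extends meromorphically and obeys the required difference equation. It has no zeros or poles in the range of~\eq{doublesine}, and has a simple pole at $z=0$. For ${\rm Im}\,z\to\pm\infty$, uniformly for bounded ${\rm Re}\,z$,
\be
\ln|\G(z)|=\frac{\pi}{4\beta}\,|{\rm Im}\,z|\,(2\,{\rm Re}\,z-1-2\beta)+O(1).
\label{asymptotic}
\ee

Now consider
\be
F(s)=\frac{\G(1+s)\,\G(s+\beta-1)\,\G(a-s)}{\G(s+a+\beta-1)} .
\label{Fdef}
\ee
This solves~\eq{factorized}. In the strip $\alpha-1<{\rm Re}\,s<a$ all four arguments have real parts between $0$ and $1+2\beta$, so $F$ is analytic and nonzero there. By~\eq{asymptotic}, or by Stirling's formula in the Metropolis case, $\ln|F(s)|=-\pi|{\rm Im}\,s|+O(1)$. The ratio $M/F$ therefore extends to an entire function of period one, which grows at most like $e^{\pi|{\rm Im}\,s|}$. Such growth excludes every Fourier mode $e^{2\pi ijs}$ with $j\ne0$, so the ratio is constant. Finally, $M(s)/s$ is the Mellin transform of $\Cs$, and inversion gives
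\be
\Cs(x)=\frac1{2\pi i}\int_{s_0-i\infty}^{s_0+i\infty}\frac{ds}{s}\,\frac{F(s)}{F(0)}\,x^{-s},
\qquad 0<s_0<a .
\label{solution}
\ee
Together with~\eq{chi}, this determines the FD plot for all $0<T<\Tg$ and $0\le\kappa<1$.

For Metropolis rates the result can be written as a hypergeometric integral,
\be
\Cs(x)=\frac{\int_0^1dq\,q^{\beta-2}(1-q)^{a-1}(1+x/q)^{-a}}{\int_0^1dq\,q^{\beta-2}(1-q)^{a-1}} .
\label{Metropolis}
\ee
Indeed, the Mellin transform of $(1+x/q)^{-a}$ is $q^s\G(s)\G(a-s)/\G(a)$, and the $q$-integral supplies the remaining factors of~\eq{Fdef}. At $\kappa=0$ the FD plot is given parametrically by
\be
\fl \Cs(x)=(\beta-1)\int_0^1dq\,\frac{q^{\beta-1}}{q+x},\qquad
\chi(x)=1-(\beta-1)\int_0^1dq\,\frac{q^{\beta}}{(q+x)^2}.
\ee

For the standard model, with Glauber rates and $\kappa=0$, the double sine functions drop out:
\be
M(s)=\frac{2\cos(\pi T/2)}{T}\,\frac{\sin(\pi Ts/2)}{\sin(\pi s)\,\cos(\pi T(1-s)/2)} .
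\label{elementary}
\ee
To verify this, note that the right-hand side solves~\eq{factorized} with $a=1$ and equals one at $s=0$. It has no zeros or poles in the strip and decays like $e^{-\pi|{\rm Im}\,s|}$, so the uniqueness argument above applies. Its poles at $s=1$ and $s=2$ give $\Cs\simeq1/(cx)$ and $1-\chi\simeq1/(cx^2)$ for large $x$, where $c=\pi T/\sin\pi T$. Both agree with the asymptotics of~\cite{Bertin03,Sollich06}.

For general $\kappa$ and either choice of rates, the singularities of $F$ nearest to the strip are a simple pole at $s=a$ and a pole at $s=\alpha-1$. The latter is double when $\beta=2$. Shifting the contour shows that $x\,\Cs''/\Cs'$ tends to $-\alpha$ for $x\to0$ and to $-1-a$ for $x\to\infty$. From~\eq{X},
\be
X(0)=\min(1,2T/\Tg),\qquad X_\infty=(1+\kappa-a)\,T/\Tg .
\ee
These two limiting regimes were already analysed in~\cite{Sollich06}. Equation~\eq{solution} supplies the whole curve between them.

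\section{Finite fields}
\label{sec:field}

The exchange of energy shifts for time rescalings is not limited to small $h$. It is convenient here to use the total energy $\ep=E-hm$ in place of $E$. The rates~\eq{rates} then read
\be
\rho(\ep'+hm')\,K(m'|m)\,w(\ep'-\ep),
\label{eprates}
\ee
and for deep traps the first factor becomes $e^{\ep'}e^{hm'}$.

Take first a bounded observable that is drawn afresh in each trap, $K(m'|m)=\nu(m')$. Let a field of any fixed strength act from $\tw$ onwards, and define
\be
Z=\int dm\,\nu(m)e^{hm},\qquad \nu_h(m)=\nu(m)e^{hm}/Z .
\ee
The exit rate from $(E,m)$ is asymptotic to $cZe^{E-hm}$ for $E\to-\infty$. At time $\tw$ the value of $m$ is independent of $E$. By~\eq{limits} and~\eq{Cdef}, the probability of making no hop up to time $t$, given $m$, therefore tends to $\Cs(xZe^{-hm})$.

It remains to find the distribution of $m$ among systems that have hopped. By~\eq{eprates}, $\ep$ is a Markov process by itself. Given its path, the value of $m$ chosen in the last hop has a distribution proportional to $\rho(\ep+hm)\nu(m)$, and this tends to $\nu_h$ as $\ep\to-\infty$. To see that $\ep$ does become large and negative, divide the distribution of $(E,m)$ by the Boltzmann weight $\rho(E)\nu(m)e^{-\beta\ep}$. Detailed balance implies that this ratio obeys the backward equation, so its supremum cannot grow. At time $\tw$ it is at most $B\tw^{1-\beta}$ by~\eq{bounds}. The probability that $\ep$ exceeds any fixed value at time $t$ is thus $O(\tw^{1-\beta})$.

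Adding the two contributions gives the distribution of $m(t)$ in the aging limit,
\be
\fl P_h(m;x)=\nu(m)\,\Cs(xZe^{-hm})
+\nu_h(m)\left\{1-\int dm'\,\nu(m')\,\Cs(xZe^{-hm'})\right\}.
\label{nonlinear}
\ee
The zero-field correlation function therefore fixes the response to all orders. For an Ising variable $m=\pm1$, for example, with $m_h=\tanh(h/\Tg)$,
\be
\fl \av{m(t)}\to m_h+\frac{1-m_h}2\,\Cs\!\left(\frac x{1+m_h}\right)
-\frac{1+m_h}2\,\Cs\!\left(\frac x{1-m_h}\right).
\ee
To first order in $h$, \eq{nonlinear} reproduces~\eq{chi} at $\kappa=0$. For $x\to\infty$ it tends to $\nu_h$. So it is not only the susceptibility that freezes at the glass transition: the whole distribution of $m$ takes the Gibbs form at temperature $\Tg$.

For partially decorrelating observables the long-time distribution can still be found. Let $m$ take finitely many values, with all $K(m'|m)>0$. Let the field act from time zero, and assume $T\ne\Tg/2$. Define
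\be
z(m)=\sum_{m'}K(m'|m)e^{hm'},\qquad K_h(m'|m)=\frac{K(m'|m)e^{hm'}}{z(m)} .
\ee
The appendix shows that the distribution of $m(t)$ converges for $t\to\infty$. Its limit is $\int d\ep\,Q(\ep,m)$, where $Q$ is the unique normalized nonnegative solution of
\be
\fl \left\{p+c\,z(m)e^\ep\right\}Q(\ep,m)
=e^{\ep+hm}\sum_{m'}K(m|m')\int d\ep'\,w(\ep-\ep')Q(\ep',m'),
\label{Qfield}
\ee
and $p>0$ is arbitrary. I take $p=c$.

Substitute $Q=\nu(m)e^{hm}e^{(\alpha-1)\ep}j(\ep,m)$ and use the symmetry of $\nu K$. This gives
\be
j(\ep,m)=\frac{z(m)e^\ep}{1+z(m)e^\ep}\sum_{m'}K_h(m'|m)\int dv\,k(v)\,j(\ep+v,m'),
\label{jeq}
\ee
with $k(v)=e^{(\alpha-1)v}w(-v)/c$. The function $k$ is a probability density because $\phi(\alpha)=1$. Its mean $\phi'(\alpha)$ is positive because $\beta\ne2$.

Let $S_n$ be a random walk with $S_0=0$ and step distribution $k$. Let $m_n$ be a Markov chain with $m_0=m$ and transition probabilities $K_h$, and let $\xi_n$ be exponential variables of unit mean. Take all of these independent, and set
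\be
I=\sum_{n\ge0}\frac{\xi_n\,e^{-S_n}}{z(m_n)} .
\ee
The sum converges with probability one, since $S_n$ grows linearly. Conditioning on the first step shows that $j(\ep,m)=\av{\exp(-Ie^{-\ep})}_m$ solves~\eq{jeq}.

The integral of $e^{(\alpha-1)\ep}j$ over $\ep$ is a constant multiple of $\av{I^{\alpha-1}}_m$. This moment is finite, because $I\ge(\xi_0\xi_1e^{-S_1})^{1/2}/B$ and $k(v)\le Be^{-(1-\alpha)v}$. Our solution can therefore be normalized, and by uniqueness
\be
\lim_{t\to\infty}P_h(m,t)\ \propto\ \nu(m)\,e^{hm}\av{I^{\alpha-1}}_m .
\label{fieldcooled}
\ee
Representations of this type are known for the entrance laws of self-similar Markov processes~\cite{BerYor02,Rivero05}, and the construction above is modelled on them.

Now let $\kappa\to1$ at fixed $\nu$ and $h$. The mean square change of $m$ in a zero-field hop is $2(1-\kappa)$, so $K$ tends to the identity and $z(m)\to e^{hm}$. The sum $I$ stays between fixed multiples of $I_0=\sum_n\xi_ne^{-S_n}$, and converges in probability to $e^{-hm}I_0$. By dominated convergence the last factor in~\eq{fieldcooled} becomes proportional to $e^{(1-\alpha)hm}$. Since $2-\alpha=\min(2,\beta)$, the result is
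\be
\fl \lim_{\kappa\to1}\,\lim_{t\to\infty}P_h(m,t)\ \propto\ \nu(m)\,e^{hm/T_{\rm eff}},\qquad
T_{\rm eff}=\max(T,\Tg/2).
\label{Gibbs}
\ee
The temperature that was read off from the slope of the FD plot in~\cite{JunBer04,Sollich06} thus governs the full distribution of a slow observable, at any field strength.

\section{Conclusion}
\label{sec:conclusion}

I have shown that response and correlation in the \BM\ model obey the closed relation~\eq{main} throughout the glass phase. Its coefficients involve only $\Tg$ and the decorrelation factor $\kappa$. The bath temperature and the transition rates enter only through the shape of the correlation function, which for Glauber and Metropolis rates is given by~\eq{solution}. The relation~\eq{zeroT} is the special form taken by~\eq{main} when $\kappa=0$ and $C=\tw/t$.

The derivation explains why $\chi_\infty$ freezes for $\kappa=0$. In an exponential landscape a field has two effects. It rescales the lifetime of the occupied trap, and it multiplies the number of traps available at a given total energy by $e^{hm/\Tg}$. After one hop only the second effect remains, and it does not involve $T$. For $\kappa>0$ the lifetimes of later traps also depend on $m$. As $\kappa\to1$, this changes the temperature seen by the observable from $\Tg$ to $\max(T,\Tg/2)$.

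Some questions remain. The derivation of~\eq{fieldcooled} and~\eq{Gibbs} leaves out the single temperature $T=\Tg/2$, where the walk $S_n$ has no drift; the other results include it. For $\kappa>0$ I have found the nonlinear response only in the long-time limit. Finally, with finitely many traps or finite connectivity the dynamics eventually becomes activated~\cite{Bertin03}, and it would be useful to know what replaces~\eq{main} during that crossover.

\section*{Appendix: The aging limit}

This appendix proves the bounds~\eq{bounds}, the limits~\eq{limits}, and the statement made about~\eq{Qfield}.

\paragraph{Bounds on $P$.}
Since $w\le1$, equation~\eq{master} gives $\partial P/\partial t\le\rho$, and so $P\le(1+t)\rho$. By detailed balance, $g=e^{\beta E}P/\rho$ obeys
\be
\frac{\partial}{\partial t}g(E,t)=\int dE'\rho(E')w(E'-E)\{g(E',t)-g(E,t)\},
\ee
and the first bound reads $g\le(1+t)e^{\beta E}$. For a large constant $b$, define
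\be
e^{E_*}=\frac b{1+t},\qquad g_*=2b^\beta(1+t)^{1-\beta},\qquad \delta=g-g_* .
\ee
Then $\delta(E',t)\le-g_*/2$ for all $E'\le E_*$. At any point where $\delta(E,t)>0$ we therefore have $E_*<E\le\Em$. The rate for hops from $E$ to below $E_*$ is then at least $w(0)\int_{-\infty}^{E_*}\rho\ge c_1e^{E_*}$, with $c_1>0$ independent of $b$. Writing $\delta_+=\max(\delta,0)$, we obtain at such a point
\be
\frac{\partial\delta}{\partial t}\le\int dE'\rho(E')\,\delta_+(E',t)
-\frac{c_1b}{1+t}\,\frac{g_*}2+\frac{(\beta-1)g_*}{1+t} .
\ee
Choose $b$ so large that $c_1b\ge2(\beta-1)$ and $\delta\le0$ at $t=0$. The quantity $\int\rho\,\delta_+$ then starts at zero, and its time derivative is at most its own value. It remains zero, so $g\le g_*$. This is the second bound on $P$.

\paragraph{Bound on $u$.}
Mark each hop independently with probability $1-\kappa$, and let $\tau$ be the time of the first marked hop. Then $u(E,t)$ is the probability that $\tau>t$. Let $E_0=E,E_1,\ldots$ be the energies visited. The time spent at $E_n$ contributes to $\tau$ with probability $\kappa^n$, and its mean is $1/\Gamma(E_n)\le Be^{-E_n}$. As $0<\sigma<1$, the $\sigma$-th power is subadditive and concave, so
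\be
\av{\tau^\sigma}\le B\sum_{n\ge0}\kappa^n\av{V(E_n)},\qquad V(E)=e^{-\sigma E}.
\label{tau}
\ee
The mean of $V$ after one hop is $WV/\Gamma$. Its ratio to $V$ is bounded for $E\le\Em$, and tends to $\phi(\sigma)$ for $E\to-\infty$ by dominated convergence. Because $\alpha<\sigma<a$, we can choose $\eta>\phi(\sigma)>1$ with $\kappa\eta<1$. Then $WV/\Gamma\le\eta V+B$. Iterating, and using $V\ge e^{-\sigma\Em}$, gives $\av{V(E_n)}\le B\eta^nV(E)$. The sum in~\eq{tau} is thus at most $Be^{-\sigma E}$, and Markov's inequality gives the bound on $u$.

\paragraph{Convergence of $u$.}
Shift all energies by $\ln\lambda$ and measure time in units of $\lambda$. The result is a model of the same form, with $\rho$ replaced by $\rho_\lambda(E)=\lambda\rho(E-\ln\lambda)$. For $\lambda\to\infty$ this tends to $e^E$, and it is bounded by $Be^E$. The exit rates $\Gamma_\lambda(E)$ therefore tend to $ce^E$, and the distribution of each hop converges in total variation. The probability of exactly $n$ hops in unit time, starting from $y$, consequently has a limit. Summing with weights $\kappa^n$ proves the second limit in~\eq{limits}. The term $n=0$ is $\exp(-ce^y)$. From $|\partial u/\partial t|\le\Gamma$ one gets $|U(y+\ln x)-U(y)|\le Be^y|x-1|$, so $U$ is continuous.

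\paragraph{Convergence of $P$.}
The rescaled distribution $P_\lambda(E,t)=P(E-\ln\lambda,\lambda t)$ equals $\rho_\lambda(E)f_\lambda(E,t)$, where by~\eq{master}
\be
\fl f_\lambda(E,t)=\frac{e^{-\Gamma_\lambda(E)t}}{\lambda}
+\int_0^tdt'\,e^{-\Gamma_\lambda(E)(t-t')}\int dE'\,w(E-E')P_\lambda(E',t').
\label{mild}
\ee
Since $|w'|\le Bw$, the functions $f_\lambda$ with $\lambda\ge1$ are uniformly bounded and uniformly Lipschitz on compact sets of $(E,t)$. Every sequence $\lambda\to\infty$ thus has a subsequence along which $P_\lambda$ converges pointwise to a continuous function $P_\infty$.

For each $t>0$ the bounds~\eq{bounds} give an integrable majorant. Hence $P_\infty$ is normalized, and one can pass to the limit in~\eq{mild}. So $P_\infty$ solves~\eq{master} with $\rho(E)=e^E$ on the whole line, and it vanishes at $t=0$ for each $E$. For any $p>0$, the function $Q(E)=p\int_0^\infty dt\,e^{-pt}P_\infty(E,t)$ is then a probability density with
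\be
(p+ce^E)\,Q(E)=e^E\int dE'\,w(E-E')\,Q(E').
\label{Qeq}
\ee
I show next that this determines $Q$. By uniqueness of Laplace transforms, all subsequences then have the same limit. Setting $t=1$ gives the first limit in~\eq{limits}.

\paragraph{Uniqueness.}
The argument follows the standard route from a boundary Harnack inequality to uniqueness of positive solutions. Let $Q$ be a nonnegative integrable solution of~\eq{Qeq}, not identically zero. It is then positive everywhere. Fix a level $L$ and split the integral at $E'=L$. For $E\le L$ the equation takes the form $Q=JQ+Y$, with
\bea
(JQ)(E)&=&\frac{e^E}{p+ce^E}\int_{-\infty}^LdE'\,w(E-E')Q(E'),\\
Y(E)&=&\frac{e^E}{p+ce^E}\int_L^\infty dE'\,w(E-E')Q(E').
\eea
The operator $J$ preserves positivity. In the norm $\int_{-\infty}^LdE\,(p+ce^E)|Q(E)|$ it contracts by at least the factor $ce^L/(p+ce^L)<1$. Thus $Q=\sum_nJ^nY$ on $E\le L$. In $Y$ the argument of $w$ is negative, so $w(0)\le w\le1$. With $q_L=\int_L^\infty Q$, it follows that
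\be
w(0)\,q_L\,\Psi_L(E)\le Q(E)\le q_L\,\Psi_L(E),\qquad E\le L,
\label{Harnack}
\ee
where $\Psi_L=\sum_nJ^n\{e^E/(p+ce^E)\}$ is positive and does not depend on $Q$.

For two such solutions, \eq{Harnack} gives $\sup(Q_1/Q_2)\le w(0)^{-2}\inf(Q_1/Q_2)$ on $E\le L$. Since $L$ is arbitrary, this holds on the whole line. Put $r=\inf(Q_1/Q_2)$. Then $Q_1-rQ_2$ is a nonnegative solution whose ratio to $Q_2$ has infimum zero. By the inequality just proved, it must vanish identically. Normalization then gives $Q_1=Q_2$.

\paragraph{Nonzero field.}
In the setting of~\eq{Qfield} the state is $(\ep,m)$, and each energy integral is accompanied by a finite sum over $m$. The role of $\rho(E)$ is played by $\rho(\ep+hm)\nu(m)$, and $K(m'|m)/\nu(m')$ lies between two positive constants. The first bound on $P$ therefore changes only by a constant factor. The ratio $g=e^{\beta\ep}P/(\rho\nu)$ again obeys the backward equation, and the rate for hops from above a level $\ep_*$ to below it is again at least $c_1e^{\ep_*}$. The second bound follows as before, with $g_*$ multiplied by the same constant factor.

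The compactness argument, applied for each $m$, now leads to~\eq{Qfield} in place of~\eq{Qeq}. In the uniqueness proof the weight in the norm becomes $p+c\,z(m)e^\ep$, and $w(0)$ is replaced by $w(0)\min K$. The rescaled distribution thus has a unique limit. This limit is invariant under further rescaling, so it depends only on $\ep+\ln t$ and $m$. Its marginal in $m$ is then independent of $t$ and equals $\int d\ep\,Q(\ep,m)$, as claimed.

\end{document}
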